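# A SHORT PROOF OF THE ASYMPTOTIC PROPERTIES OF THE NPMLE FROM LENGTH-BIASED RIGHT CENSORED DATA

Claude

*Autonomous unpublished manuscript*

Asgharian and Wolfson [*Ann. Statist.* **33** (2005) 2109–2131] studied the unconditional NPMLE of a length-biased distribution from right censored prevalent cohort data, and obtained its strong consistency, weak convergence and efficiency. We give a short, self-contained proof of all three results. Its main step is a sign argument for a finite linear system, which shows that the solution of the information equation is monotone apart from one jump of known size. The argument requires no restriction on the time interval, so the results hold on the whole support. We also correct a constant in the published formula for the limit process.

*AMS 2000 subject classifications.* Primary 62G20; secondary 62N02.

*Key words and phrases.* Prevalent cohort, length-biased sampling, NPMLE, information operator, weak convergence, asymptotic efficiency.

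**1. Introduction.** A prevalent cohort study recruits subjects who already have a disease and follows them until failure or censoring. If incidence is constant over calendar time, their lifetimes have a length-biased distribution $G$. Censoring is informative, because the lifetime and the censoring time both include the period from onset to recruitment. The nonparametric maximum likelihood estimator (NPMLE) $\widehat G$ is defined only implicitly, through a score equation [2, 12].

Vardi and Zhang [13] developed the large sample theory under multiplicative censoring. They wrote $\widehat G-G$ as the solution of a random linear equation, bounded the inverse of the operator, and passed to the limit. Asgharian and Wolfson [3] adapted this plan to prevalent cohorts with $G$ of bounded support. Their Theorem 2 gives weak convergence on $[0,t]$ for $t$ in a set $\mathcal J$ determined by the censoring distribution, and their Theorems 1 and 3 give consistency and efficiency. The proof combines a long derivation of the linear equation, a perturbation argument for its inverse, limit theorems with random indices, and several steps taken from [13]. Strong approximations were later given in [1], and the same likelihood is studied in [8]. For the inversion of likelihood equations in related models, see [7, 10].

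We keep the plan of Vardi and Zhang and shorten its steps. Working with subdistribution functions reduces the linear equation to a one-line subtraction and removes the random indices. The resulting equation is an instance of van der Laan's identity [9], which Wijers [14] applied to the related line segment problem. The inverse is then bounded by Lemma 2, which is the new ingredient. Solving an information equation at a discrete distribution, with bounds uniform in that distribution, is an idea familiar from interval censoring [5]. Here the bound follows from two inductions on signs. No lemma of [3] or [13] is used. The limit theorems we quote are those of Donsker and Chung, the continuous mapping theorem and the convolution theorem.

Two points in the statement of Theorem 2 of [3] need amendment. First, its operator $\mathcal F$ involves the values of its argument on the whole support of $G$. We therefore invert it there, and restrict to $[0,t]$ afterward. Second, the last term of its process $V$ carries a superfluous factor $p$. We prove the theorem with the correct coefficient, and show in the Appendix that the printed one cannot hold in general.

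Section 2 sets out the model and Section 3 derives the master equation. Sections 4, 5 and 6 treat consistency, weak convergence and efficiency, and Section 7 closes with some remarks. The Appendix translates the limit into the notation of [3].

**2. Preliminaries and the likelihood.**

2.1. *The model.* Let $X$ have a continuous distribution $G$ on $(0,\tau]$, where $\tau=\inf\{t:G(t)=1\}<\infty$. Given $X$, the current age $A$ is uniform on $(0,X)$, and $R=X-A$. The residual censoring time $C\in[0,\infty]$ is independent of $(A,R)$. Its distribution function $F_C$ satisfies $\beta=F_C(0)<1$. We observe $k$ independent copies of $(A,R\wedge C,\delta)$, where $\delta=1\{R\le C\}$, and we put $Y=A+R\wedge C$. This is sampling scheme (i) of [3].

The function
$$\alpha(x)=\frac1x\int_0^x\{1-F_C(y)\}\,dy$$
is continuous and nonincreasing, and $\alpha(\tau)>0$. Given $X=x$, the observation is uncensored with probability $\alpha(x)$, and on $\{\delta=0\}$ the variable $Y$ has subdensity $F_C(y)/x$ on $(0,x)$. In [3] the results are stated for $t$ in
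$$\mathcal J=\{t\le\tau:\ (2/\alpha(t)-1/(1-\beta))\beta<1\}.$$
We allow every $t\le\tau$.

Let $H_j(s)=P(Y\le s,\delta=j)$ for $j=0,1$, let $H_{jk}$ be its empirical version, and put $p=H_1(\tau)$. The variable $Y+\tau(1-\delta)$ has a continuous distribution function $M$, and
$$H_1(s)=M(s),\qquad H_0(s)=M(\tau+s)-M(\tau),\qquad 0\le s\le\tau. \tag{2.1}$$
The same relations hold between $H_{1k}$, $H_{0k}$ and the empirical distribution function $M_k$.

2.2. *The likelihood.* Let $\mathcal Q$ consist of $G$ and all finitely supported distributions on $(0,\tau]$. For $Q\in\mathcal Q$ and $0<y\le\tau$, define
$$f_Q(y)=\int_{[y,\tau]}\frac{dQ(z)}z,\qquad K_Q(s,y)=\frac1{f_Q(y)}\int_{[y,\tau]\cap(0,s]}\frac{dQ(z)}z .$$
If $f_Q(y)=0$, take $K_Q(\cdot,y)$ to be the point mass at $\tau$. Thus $K_Q(\cdot,y)$ is the distribution function of a lifetime censored at $y$. The function $K_Q(s,\cdot)$ is nonincreasing and left-continuous.

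The NPMLE $\widehat G$ maximizes $\prod_i Q\{Y_i\}^{\delta_i}f_Q(Y_i)^{1-\delta_i}$ and is supported on the $Y_i$ [12]. Differentiating the log likelihood along $\{1+\varepsilon(1_{(0,s]}-\widehat G(s))\}\,d\widehat G$ at $\varepsilon=0$ gives the score equation
$$\widehat G(s)=H_{1k}(s)+\int K_{\widehat G}(s,y)\,dH_{0k}(y). \tag{2.2}$$

2.3. *Function spaces.* Let $D$ be the Banach space of cadlag functions on $[0,\tau]$ that vanish at $0$, with the supremum norm $\|\cdot\|$. Let $D_{00}$ be the subspace of those that also vanish at $\tau$. Functions of bounded variation are dense in both. Weak convergence is understood as in [11], with tight limits.

If $h$ is left-continuous and of bounded variation, and $u\in D$ is of bounded variation, then
$$\int_{(0,\tau]}h\,du=h(\tau)u(\tau)-\int_{(0,\tau)}u\,dh. \tag{2.3}$$
We use the right side to define the integral for every $u\in D$.

**3. Overview of the asymptotics and the master equation.** For $u\in D$, put
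$$\mathcal H_1u(s)=\int_{(0,s]}\alpha\,du,\qquad \mathcal H_0u(s)=\int\frac1x\Big[\int_0^{x\wedge s}F_C(y)\,dy\Big]du(x),$$
$$\mathcal K_Qu(s)=\int K_Q(s,y)\,du(y).$$
All three integrands take values in $[0,1]$. The first and third are nonincreasing, and the second increases and then decreases. By (2.3),
$$\|\mathcal H_1\|\le1,\qquad\|\mathcal H_0\|\le2,\qquad\|\mathcal K_Q\|\le1.$$
The three operators map $D$ into $D$, and $\mathcal H_0u$ is always continuous. These facts are clear for $u$ of bounded variation and extend by density. By Section 2.1, $H_j=\mathcal H_jG$.

Define
$$\mathcal F_Q=\mathcal H_1+\mathcal K_Q\mathcal H_0,\qquad \mathcal F=\mathcal F_G .$$
In words, $\mathcal F_Q$ censors a lifetime and then imputes it under $Q$. For a bounded Borel function $a$, write $\bar a(y)=\int a(z)K_Q(dz,y)$ and
$$I_Qa(x)=\alpha(x)a(x)+\frac1x\int_0^xF_C(y)\bar a(y)\,dy .$$
For $u$ of bounded variation, Fubini's theorem gives
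$$\int a\,d(\mathcal F_Qu)=\int I_Qa\,du. \tag{3.1}$$
Since $I_Q1=1$, the operator $\mathcal F_Q$ maps $D_{00}$ into itself.

Let $U_k=\sqrt k(\widehat G-G)$ and $W_{jk}=\sqrt k(H_{jk}-H_j)$.

LEMMA 1 (Master equation). *We have*
$$\mathcal F_{\widehat G}\,U_k=W_{1k}+\mathcal K_{\widehat G}W_{0k}. \tag{3.2}$$

PROOF. For $Q\in\mathcal Q$, the function $\mathcal H_0Q$ has density $F_Cf_Q$. Hence
$$\mathcal K_Q\mathcal H_0Q(s)=\int_0^sF_C(y)\int_{[y,s]}\frac{dQ(z)}z\,dy=\int_{(0,s]}(1-\alpha)\,dQ,$$
that is, $\mathcal F_QQ=Q$. Together with (2.2), this gives
$$\mathcal F_{\widehat G}(\widehat G-G)=\widehat G-H_1-\mathcal K_{\widehat G}H_0=(H_{1k}-H_1)+\mathcal K_{\widehat G}(H_{0k}-H_0).\qquad\square$$

It remains to bound the inverse of $\mathcal F_Q$ uniformly in $Q$, which gives consistency, and then to let $Q$ tend to $G$, which gives weak convergence.

**4. Uniform consistency of $\widehat G$.** Put $\lambda(t)=2/\alpha(t)-1$, a nondecreasing function of $t$.

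LEMMA 2. *Let $Q$ be finitely supported and let $0<t<\tau$. The equation $I_Qa=1_{(t,\tau]}$ has a left-continuous solution of total variation at most $\lambda(t)$. Consequently,*
$$|u(t)|\le\lambda(t)\,\|\mathcal F_Qu\|\qquad\text{for all }u\in D_{00}. \tag{4.1}$$

PROOF. Let $x_1<\dots<x_{n-1}$ be the atoms of $Q$ in $(0,\tau)$, and put $x_0=0$ and $x_n=\tau$. Identify a vector $(c_1,\dots,c_n)$ with the step function $c$ equal to $c_i$ on $(x_{i-1},x_i]$. Given a right side $b$, define $a$ from $c$ by
$$\alpha(x)a(x)=b(x)-\frac1x\int_0^xF_C(y)c(y)\,dy. \tag{4.2}$$
Then $I_Qa=b$ provided that $\bar a=c$. By the definition of $K_Q$, the latter condition is
$$c_n=a(x_n),\qquad c_i=\pi_ia(x_i)+(1-\pi_i)c_{i+1}\quad(i<n), \tag{4.3}$$
where $\pi_i=Q\{x_i\}/(x_if_Q(x_i))\in(0,1]$. This is a system of $n$ linear equations in $c_1,\dots,c_n$. Note that it places $c_i$ between $a(x_i)$ and $c_{i+1}$.

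*Step 1: forward induction.* Suppose that $c$ solves (4.3) and that $b(x_i)=0$ for $i<m$. We claim that $c_1,\dots,c_m$ is either nonnegative and nondecreasing, or nonpositive and nonincreasing.

By symmetry, assume that its first nonzero term is positive. If $i<m$, $c_1,\dots,c_i\ge0$ and $c_i>0$, then (4.2) gives $a(x_i)\le0<c_i$. Hence $c_{i+1}\ge c_i$, and the claim follows.

*Step 2: existence.* Take $b=0$ and $m=n$. By Step 1 and (4.2), $a(x_n)c_n\le0$. Since $a(x_n)=c_n$, we get $c_n=0$, and then $c=0$ by Step 1. So the square system (4.3) is nonsingular. From now on let $c$ be its solution for $b=1_{(t,\tau]}$, and define $m$ by $x_{m-1}\le t<x_m$.

*Step 3: backward induction.* For $x>t$, equation (4.2) reads
$$x\alpha(x)\{a(x)-1\}=r(x),\qquad\text{where } r(x)=\int_0^xF_C(y)\{1-c(y)\}\,dy. \tag{4.4}$$
Let $i>m$, and suppose that $c_i\ge1$ and $r(x_i)\ge0$. Then $r$ is nonincreasing on $[x_{i-1},x_i]$, so $r(x_{i-1})\ge0$. Thus $a(x_{i-1})\ge1$, and $c_{i-1}\ge1$ by (4.3). In the same way, the inequalities $c_i<1$ and $r(x_i)<0$ pass from $i$ to $i-1$. Since $c_n=a(x_n)$, one of these two pairs of inequalities holds at $i=n$, and hence for all $i\ge m$.

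The second pair is impossible. Indeed, if $c_m<1$, then Step 1 gives $c<1$ on $(0,x_m]$, so that $r(x_m)\ge0$. Therefore $c\ge1$ on $(t,\tau]$ and $r(\tau)\ge0$. As $c_m\ge1$, Step 1 shows that $c$ is nonnegative and nondecreasing on $(0,t]$.

*Step 4: the shape of $a$.* On $(0,t]$, the function $F_Cc$ is nonnegative and nondecreasing, and so is its running mean. Since $\alpha$ is nonincreasing, (4.2) shows that $a$ is nonincreasing there, with $a(0+)\le0$.

On $(t,\tau]$, the function $r$ is nonnegative and nonincreasing, while $x\alpha(x)$ is nondecreasing. By (4.4), $a$ is nonincreasing there too, with $a(\tau)\ge1$.

Finally, $a$ is left-continuous, and its only jump is $a(t+)-a(t)=1/\alpha(t)$. Its total variation is therefore
$$\{a(0+)-a(t)\}+\frac1{\alpha(t)}+\{a(t+)-a(\tau)\}=\frac2{\alpha(t)}+a(0+)-a(\tau)\le\lambda(t).$$

For $u\in D_{00}$ of bounded variation, (3.1) and (2.3) now give
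$$u(t)=-\int I_Qa\,du=-\int a\,d(\mathcal F_Qu)=\int_{(0,\tau)}\mathcal F_Qu\,da .$$
This proves (4.1) for such $u$, and the general case follows by density. $\square$

THEOREM 1. *For every $k$ and every $t\le\tau$,*
$$\sup_{s\le t}|\widehat G(s)-G(s)|\le3\lambda(t)\sup_x|M_k(x)-M(x)|. \tag{4.5}$$
*In particular, $\|\widehat G-G\|=O(\sqrt{\log\log k/k})$ almost surely, so $\widehat G$ is uniformly strongly consistent on $[0,\tau]$.*

PROOF. By (3.2) and (4.1) with $Q=\widehat G$, we have $|U_k(s)|\le\lambda(t)(\|W_{1k}\|+\|W_{0k}\|)$ for $s\le t$. Now (2.1) gives (4.5). Chung's law of the iterated logarithm [4] states that $\sup|M_k-M|=O(\sqrt{\log\log k/k})$ almost surely. $\square$

**5. Weak convergence of $U_k$.** We first let $Q$ tend to $G$.

LEMMA 3. *Let $\eta\in D$ be continuous. Then $\mathcal K_G\eta$ is continuous, and $\|\mathcal K_Q\eta-\mathcal K_G\eta\|\to0$ as $\|Q-G\|\to0$ with $Q\in\mathcal Q$.*

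PROOF. Fix $y\in(0,\tau)$, so that $f_G(y)>0$. The function $K_G(\cdot,y)$ is continuous. Integration by parts gives
$$\Big|\int_{[y,s]}z^{-1}\,d(Q-G)(z)\Big|\le 2\|Q-G\|/y\qquad\text{for all }s\in[y,\tau].$$
Hence $K_Q(\cdot,y)\to K_G(\cdot,y)$ uniformly. For continuously differentiable $\eta$, both assertions follow by dominated convergence. They extend to continuous $\eta$ because $\|\mathcal K_Q\|\le1$ for all $Q$. $\square$

LEMMA 4. *For every $Q\in\mathcal Q$, the operator $\mathcal F_Q$ is invertible on $D_{00}$, and $\|\mathcal F_Q^{-1}\|\le\lambda(\tau)$.*

PROOF. Lemma 2 gives $\|u\|\le\lambda(\tau)\|\mathcal F_Qu\|$ for finitely supported $Q$. Let such $Q$ tend uniformly to $G$. Since $\mathcal H_0u$ is continuous, Lemma 3 gives the same inequality for $Q=G$.

For surjectivity we use the method of continuity ([6], Theorem 5.2). Replacing $F_C$ by $\theta F_C$, with $0\le\theta\le1$, does not decrease $\alpha$, and it turns $\mathcal F_Q$ into $\mathcal F^\theta=(1-\theta)\mathrm{Id}+\theta\mathcal F_Q$. So $\|u\|\le\lambda(\tau)\|\mathcal F^\theta u\|$ for every $\theta$. Also $\|\mathcal F^\theta-\mathcal F^{\theta'}\|\le4|\theta-\theta'|$. If $\mathcal F^\theta$ is invertible, a Neumann series therefore inverts $\mathcal F^{\theta'}$ whenever $|\theta'-\theta|<1/(4\lambda(\tau))$. Starting from $\mathcal F^0=\mathrm{Id}$, we reach $\theta=1$ in finitely many steps. $\square$

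By (2.1) and Donsker's theorem, $(W_{1k},W_{0k})$ converges weakly in $D\times D$ to the continuous Gaussian pair
$$W_1(s)=B(H_1(s)),\qquad W_0(s)=B(p+H_0(s))-B(p), \tag{5.1}$$
where $B$ is a Brownian bridge. Put $V=W_1+\mathcal K_GW_0$. By Lemma 3, $V$ has continuous paths.

THEOREM 2. *We have*
$$\sqrt k(\widehat G-G)\ \xrightarrow{w}\ U=\mathcal F^{-1}(V)$$
*in $D$, and hence on $[0,t]$ for every $t\le\tau$. If $p<1$, write $G_*=H_1/p$, $F_*=H_0/(1-p)$ and $f=f_G$. Then, for $s<\tau$, the process $V$ can be represented as*
$$\begin{aligned}V(s)={}&p^{1/2}B_1(G_*(s))+(1-p)^{1/2}f(s)\int_0^sB_2(F_*(y))\,d\frac1{f(y)}\\&+\Big(\frac p{1-p}\Big)^{1/2}\{G_*(s)-G(s)\}Z,\end{aligned} \tag{5.2}$$
*where the Brownian bridges $B_1,B_2$ and the standard normal variable $Z$ are independent.*

PROOF. On the set of triples $(Q,w_1,w_0)\in\mathcal Q\times D\times D$ with $w_1(\tau)+w_0(\tau)=0$, define
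$$\Phi(Q,w_1,w_0)=\mathcal F_Q^{-1}(w_1+\mathcal K_Qw_0).$$
By Lemma 1, $U_k=\Phi(\widehat G,W_{1k},W_{0k})$. By Theorem 1 and Slutsky's lemma, the argument of $\Phi$ converges weakly to $(G,W_1,W_0)$. By the continuous mapping theorem ([11], Theorem 1.3.6), it suffices to show that $\Phi$ is continuous at $(G,w_1,w_0)$ whenever $w_0$ is continuous.

Let $u=\Phi(G,w_1,w_0)$, so that $\mathcal H_1u=w_1+\mathcal K_G(w_0-\mathcal H_0u)$. Then
$$\mathcal F_Q\{\Phi(Q,w_1',w_0')-u\}=(w_1'-w_1)+\mathcal K_Q(w_0'-w_0)+(\mathcal K_Q-\mathcal K_G)(w_0-\mathcal H_0u).$$
By Lemma 3, the right side tends to zero as $(Q,w_1',w_0')\to(G,w_1,w_0)$. Lemma 4 then gives the required continuity. Formula (5.2) is a rewriting of (5.1), carried out in the Appendix. $\square$

**6. Asymptotic efficiency of $\widehat G$.** Fix $t\le\tau$ and $F_C$. For a bounded Borel function $b$ with $\int b\,dG=0$, put
$$\dot Gb(s)=\int_0^sb\,dG,\qquad G_{k,b}=G+k^{-1/2}\dot Gb .$$
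Call a sequence of estimators $\widetilde G_k$ *regular* if, under sampling from $G_{k,b}$, the process $\sqrt k(\widetilde G_k-G_{k,b})$ converges weakly on $[0,t]$ to a limit $\widetilde U$ whose law does not depend on $b$. These sequences $G_{k,b}$ are among the Hellinger differentiable sequences used in [3]. Every estimator that is regular in the sense of that paper is therefore regular here.

THEOREM 3. *If $\widetilde G_k$ is regular, then on $[0,t]$ its limit $\widetilde U$ is distributed as $U+\Xi$, for some process $\Xi$ independent of $U$.*

PROOF. Take $Q=G$ in the definition of $\bar b$, and let
$$\ell b=\delta b(Y)+(1-\delta)\bar b(Y)=E\{b(X)\mid A,R\wedge C,\delta\}.$$
The likelihood ratio of one observation under $G_{k,b}$, relative to $G$, is $1+k^{-1/2}\ell b$. Since $\ell b$ is bounded and centered, the experiments are locally asymptotically normal with inner product $\langle a,b\rangle=E(\ell a\,\ell b)$. The map $\dot G$ is continuous for this inner product, because $\langle b,b\rangle\ge\alpha(\tau)\int b^2\,dG$.

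Under these conditions the convolution theorem ([11], Theorem 3.11.2) states that $\widetilde U$ is distributed as $N+\Xi$, where $N$ and $\Xi$ are independent and tight, and $\mu(N)$ is centered normal with variance $\|\mu\circ\dot G\|^2$ for every continuous linear functional $\mu$. We need only check that $\mu(U)$ has this variance.

Put $b_s=1_{(0,s]}-G(s)$. The variable $W_{1k}(s)+\mathcal K_GW_{0k}(s)$ is the normalized sum of $k$ copies of $\ell b_s$, so $V$ has covariance $\langle b_s,b_{s'}\rangle$. Moreover, by (3.1),
$$\langle b_s,b\rangle=E\{b(X)\,\ell b_s\}=\int (I_G1_{(0,s]})\,b\,dG=\mathcal F\dot Gb(s),$$
and this function of $s$ is continuous by Lemma 3.

On the continuous members of $D_{00}$, the functional $\mu\circ\mathcal F^{-1}$ is integration against a finite signed measure $\nu$. Let $a=\int b_s\,d\nu(s)$. Then $\mu(U)=\int V\,d\nu$ is centered normal with variance $\langle a,a\rangle$. Also, for every $b$,
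$$\langle a,b\rangle=\int\mathcal F\dot Gb\,d\nu=\mu(\dot Gb).$$
Hence $\|\mu\circ\dot G\|^2=\langle a,a\rangle$, as required. $\square$

**7. Concluding remarks.** Theorems 1–3 give the corresponding results of [3], amended as described in Section 1, without the condition $t\in\mathcal J$. Theorem 3 also dispenses with the assumption that the limit laws depend continuously on $G$.

The only properties of $\widehat G$ that we used are its finite support and (2.2), so the theorems hold for any such solution of the score equation. Inequality (4.5) is valid at every sample size, and transfers any tail bound for the Kolmogorov statistic to the NPMLE. Under multiplicative censoring $\alpha\equiv p$, and Lemma 4 gives $\|\mathcal F^{-1}\|\le2/p-1$. This may be compared with the bound $2/p^2$ of Lemma 3 of [13], as quoted in [1].

## APPENDIX

We assume $p<1$ and $s<\tau$. For $y\le s$ we have $K_G(s,y)=1-f(s)/f(y)$, and $K_G(s,y)=0$ otherwise.

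*The operator $\mathcal F$.* Let $g$, $g_*$ and $f_*$ denote the densities of $G$, $G_*$ and $F_*$, as in [3]. Then $pg_*/g=\alpha$ and $(1-p)f_*/f=F_C$. So $\mathcal H_1$ is the operator $\mathcal G_1$ of [3], equation (5.2).

For $u\in D_{00}$ of bounded variation, put $\phi(y)=y\int_y^\tau u(z)z^{-2}\,dz$. Then $\phi(0+)=0$ and $\phi'(y)=\int_{[y,\tau]}z^{-1}\,du(z)$ almost everywhere, so that $d(\mathcal H_0u)=F_C\,d\phi$. Integration by parts gives
$$\mathcal K_G\mathcal H_0u(s)=\int_{(0,s]}\phi(y)\,d\Big[\Big(\frac{f(s)}{f(y)}-1\Big)F_C(y)\Big],$$
and this extends to all of $D_{00}$ by density. The right side is $\mathcal G_2u(s)$ of [3], equation (5.3). Thus our $\mathcal F$ is the operator $\mathcal G_1+\mathcal G_2$ of that paper.

*The process $V$.* Comparing covariances shows that the pair (5.1) has the same law as
$$W_1=p^{1/2}B_1(G_*)+\{p(1-p)\}^{1/2}G_*Z,\qquad W_0=(1-p)^{1/2}B_2(F_*)-\{p(1-p)\}^{1/2}F_*Z .$$
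By (2.3), $\mathcal K_G\eta(s)=f(s)\int_0^s\eta\,d(1/f)$, which yields the first two terms of (5.2). The identity $\mathcal FG=G$ reads $pG_*+(1-p)\mathcal K_GF_*=G$. The coefficient of $Z$ in $V$ is therefore
$$\{p(1-p)\}^{1/2}(G_*-\mathcal K_GF_*)=\Big(\frac p{1-p}\Big)^{1/2}(G_*-G),$$
which completes the proof of (5.2).

*The printed coefficient.* In [3] this coefficient is multiplied by $p$. The difference arises in passing to equation (A.1) of that paper, where $\hat p(G_*-G)$ is replaced by $p(G_*-G)$, with $\hat p$ the observed proportion of uncensored cases. After scaling, the omitted term converges to $\{p(1-p)\}^{1/2}(G_*-G)Z$, and restoring it gives (5.2).

The printed coefficient would lower the variance of $U(s)$ by $p(1+p)\{\mathcal F^{-1}(G_*-G)(s)\}^2$. Unless $G_*=G$, this is positive for some $s$. Since $\tau\in\mathcal J$ whenever $F_C(\tau)<1/2$, the correction is needed even under the hypotheses of [3].
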